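\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{The Brunn--Minkowski theorem for coconvex sets\\ as a consequence of Fubini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\D}{{\rm d}}
\newcommand{\inter}{{\rm int}\,}
\newcommand{\bd}{{\rm bd}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Let $C\subset\R^n$ be a pointed closed convex cone with interior points. A subset of $C$ is $C$-coconvex if it has positive finite volume and its complement in $C$ is closed and convex. Schneider proved a reversed Brunn--Minkowski inequality for such sets and showed that equality holds only for dilates. We derive both assertions from Fubini's theorem and the homogeneity of the volume. The volume is written as the integral of a certain length, and this length is subadditive because of the way in which half-lines add. No polar coordinates and no auxiliary inequality are needed. The same representation gives Minkowski's first inequality for $C$-coconvex sets and Schneider's uniqueness theorem for surface area measures, without a theory of mixed volumes.
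\end{abstract}

\section{Introduction}\label{sec1}

Throughout, $n\ge 2$, and $C\subset\R^n$ is a closed convex cone with apex $o$ which is pointed and has interior points. We write $V_n$ for Lebesgue measure. Suppose that $K\subset C$ is closed and convex and that $A=C\setminus K$ satisfies $0<V_n(A)<\infty$. Following Schneider \cite{Sch18}, we then call $K$ a {\em $C$-close} set and $A$ a {\em $C$-coconvex} set. The set $A$ may be unbounded. Two such sets $A_0=C\setminus K_0$ and $A_1=C\setminus K_1$ are added by adding their complements:
$$ A_0\oplus A_1:= C\setminus(K_0+K_1).$$
The purpose of this note is a simple proof of the basic result on this addition, \cite[Thm.~1]{Sch18}.

\begin{theorem}\label{T1}
Any two $C$-coconvex sets $A_0,A_1$ satisfy, for $0<\lambda<1$,
\begin{equation}\label{1.1}
V_n((1-\lambda)A_0\oplus\lambda A_1)^{\frac1n}\le(1-\lambda)V_n(A_0)^{\frac1n}+\lambda V_n(A_1)^{\frac1n},
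\end{equation}
with equality precisely when $A_0=\alpha A_1$ for some $\alpha>0$.
\end{theorem}

For bounded sets, the inequality is due to Khovanski\u{\i} and Timorin \cite{KT14}, who obtained it from the Aleksandrov--Fenchel inequalities. It is also a special case of the complemented Brunn--Minkowski inequality of Milman and Rotem \cite{MR14}. The equality condition was found by Schneider, by a variant of the method of Kneser and S\"uss. His proof applies the classical Brunn--Minkowski theorem in dimensions $n-1$ and $n$, and it needs an asymptotic analysis of truncated sets.

Two shorter approaches are known. Fillastre \cite{Fil17} treats bounded sets only. He reduces the theorem to the concavity of the volume on convex bodies with a common projection, which follows by integration along parallel lines, and he quotes the classical description of the equality cases in that result. The second approach covers unbounded sets and is the closest to ours. It rests on the observation that $A_0\oplus A_1$ is contained in the radial sum of $A_0$ and $A_1$. In polar coordinates, Theorem~\ref{T1} then follows from Minkowski's inequality for the $L^n$ norms of the radial functions, together with its equality condition. Radial sums appear in this context in \cite{MR14}; for $C$-coconvex sets and the equality case, see Wang and Xiang \cite{WX24} and Wang, Xu, Zhou and Zhu \cite[Sect.~6]{WXZZ24}.

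From these papers we take the idea of adding points on a common ray through $o$, and from Fillastre the aim of integrating only a linear inequality. What we contribute is a quantity that allows both at once. Let $x\in C$, and let the point $tx$ start moving at time $t=a$. We consider the time that it has to wait before entering $K$. The integral of this waiting time over $x\in C$ is a multiple of $V_n(C\setminus K)$, and waiting times are subadditive under Minkowski addition. With the right starting times, this is already (\ref{1.1}). If the sets are not dilates, then subadditivity is strict almost everywhere on a nonempty open set.

Thus the proof does without polar coordinates, without properties of radial functions, and without the inequalities of Minkowski, H\"older or Jensen. In particular, it does not rely on the equality condition of any other inequality.

In \cite{Sch18}, the equality condition serves to prove a uniqueness theorem. Let $C^\circ$ be the polar cone of $C$, and let $\Omega_C$ be the set of unit vectors in its interior. For a $C$-close set $K$ and a Borel set $\omega\subseteq\Omega_C$, let $S_{n-1}(K,\omega)$ be the $(n-1)$-dimensional Hausdorff measure of the set of boundary points of $K$ having an outer normal vector in $\omega$. This defines the {\em surface area measure} of $K$, which may be infinite. The following is \cite[Thm.~2]{Sch18}.

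\begin{theorem}\label{T2}
Two $C$-close sets with the same surface area measure coincide.
\end{theorem}

Schneider deduces this from Theorem~\ref{T1} after constructing mixed volumes, first for bounded and then for general $C$-coconvex sets. Waiting times lead to it directly. For an approach to such questions through the Monge--Amp\`ere equation, see Semenov and Zhao \cite{SZ25}. The existence theorems of \cite{Sch18} are not considered here.

Section~\ref{sec2} introduces the waiting time, and Section~\ref{sec3} completes the proof of Theorem~\ref{T1}. The remaining two sections are not needed for that proof. They contain Minkowski's first inequality and the proof of Theorem~\ref{T2}.

\section{Notation and Preliminaries}\label{sec2}

We denote the scalar product by $\langle\cdot\,,\cdot\rangle$, interior and boundary by int and bd, and the $k$-dimensional Hausdorff measure by $\Ha^k$.

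A $C$-close set $K$ has infinite volume. Being convex, it therefore has interior points and is the closure of its interior. Since an open set of measure zero is empty, every closed set $L\subseteq\R^n$ satisfies
\begin{equation}\label{2.1}
V_n((\inter K)\setminus L)=0\quad\Longrightarrow\quad K\subseteq L.
\end{equation}

For a Borel set $A\subseteq C$, a number $a>0$ and a point $x\in C$, we define
$$ \ell(A,a,x):=\Ha^1(\{t\ge a: tx\in A\})\in[0,\infty].$$

\begin{lemma}\label{L1}
For every Borel set $A\subseteq C$ and every $a>0$,
\begin{equation}\label{2.2}
(n-1)\int_C\ell(A,a,x)\,\D x=\frac{V_n(A)}{a^{n-1}}.
\end{equation}
If $A=C\setminus K$ is $C$-coconvex, then $\ell(A,a,x)$ is finite for almost all $x\in C$, and whenever it is finite,
\begin{equation}\label{2.3}
\{t\ge a: tx\in K\}=[a+\ell(A,a,x),\infty).
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem for nonnegative functions,
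$$ \int_C\ell(A,a,x)\,\D x=\int_a^\infty V_n(t^{-1}A)\,\D t=V_n(A)\int_a^\infty t^{-n}\,\D t.$$
This gives (\ref{2.2}) and the assertion on finiteness. The left side of (\ref{2.3}) is a closed convex subset of $[a,\infty)$ whose complement in $[a,\infty)$ has the finite measure $\ell(A,a,x)$. The only such subset is the half-line on the right.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec3}

Dilates of $C$-coconvex sets are $C$-coconvex, so we may absorb the factors $1-\lambda$ and $\lambda$ into the sets. Let $A_i=C\setminus K_i$ for $i=0,1$, and put
$$ A:=A_0\oplus A_1,\qquad a_i:=V_n(A_i)^{1/n},\qquad a:=a_0+a_1.$$
We have to show that $V_n(A)\le a^n$, with equality exactly for dilates. The set $A$ is a Borel set, since $K_0+K_1$ is a countable union of compact sets. We abbreviate $\ell_i(x):=\ell(A_i,a_i,x)$ and $\ell(x):=\ell(A,a,x)$.

Let $x\in C$ be such that $\ell_0(x)$ and $\ell_1(x)$ are finite; this holds almost everywhere. By (\ref{2.3}), $tx\in K_i$ for all $t\ge a_i+\ell_i(x)$. Adding, we get $tx\in K_0+K_1$ for all $t\ge a+\ell_0(x)+\ell_1(x)$, and hence
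\begin{equation}\label{3.1}
\ell(x)\le\ell_0(x)+\ell_1(x).
\end{equation}
Integration over $C$ gives, by (\ref{2.2}),
$$ \frac{V_n(A)}{a^{n-1}}\le\frac{V_n(A_0)}{a_0^{n-1}}+\frac{V_n(A_1)}{a_1^{n-1}}=a_0+a_1=a.$$
This is the inequality.

Suppose that $V_n(A)=a^n$. Then equality holds in (\ref{3.1}) almost everywhere. Let $x$ be as before, and assume that $a_0x\in\inter K_0$ and $a_1x\notin K_1$. Then $\ell_1(x)>0$ by (\ref{2.3}), and we can choose $0<\varepsilon<\ell_1(x)$ with $(a_0-\varepsilon)x\in K_0$. Adding this point to the points $tx\in K_1$ with $t\ge a_1+\ell_1(x)$, we obtain $\ell(x)\le\ell_1(x)-\varepsilon$. Thus (\ref{3.1}) is strict at $x$. It follows that $(\inter a_0^{-1}K_0)\setminus a_1^{-1}K_1$ has measure zero, so $a_0^{-1}K_0\subseteq a_1^{-1}K_1$ by (\ref{2.1}). By symmetry these two sets are equal, that is, $A_0=(a_0/a_1)A_1$.

Conversely, if $A_0=\alpha A_1$, then $K_0+K_1=(1+\alpha)K_1$ by convexity. Hence $A=(1+\alpha)A_1$, and $V_n(A)=a^n$. Theorem~\ref{T1} is proved.

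\medskip

We add two remarks. First, the connection with the proof by radial sums is as follows. If $\rho(x)=\min\{t>0:tx\in K\}$ for $x\in\inter C$, then $\ell(C\setminus K,a,x)$ is the positive part $(\rho(x)-a)_+$. That proof integrates $\rho^n$ over the unit vectors in $C$, whereas we integrate $(\rho-a)_+$ over $C$ itself. Minkowski's integral inequality is thereby replaced by $(r+s)_+\le r_++s_+$, which is strict exactly if $rs<0$.

Second, we have not used that $C$ is pointed. Moreover, Lebesgue measure may be replaced by any measure on $C$ with a positive Borel density which is homogeneous of degree $p-n$, where $p>1$. The proof is unchanged, with the exponent $p$ in place of $n$. For such weighted inequalities, compare \cite{MR14} and \cite[Thm.~3]{WXZZ24}.

\section{Minkowski's first inequality}\label{sec4}

Let $K$ be a $C$-close set, $A=C\setminus K$, and $\Sigma:=\bd K\cap\inter C$. For $u\in\Omega_C$ we put
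$$ \overline h(K,u):=\inf\{-\langle z,u\rangle:z\in K\}\ge 0,$$
which is the negative of the support function of $K$. We first express integrals over $A$ by integrals over $\Sigma$. This step is standard (compare \cite[Sect.~2]{WXZZ24}), but we include the argument.

If a closed halfspace contains $K$, then its outer normal vector $u$ belongs to $C^\circ$. Otherwise $\langle\cdot\,,u\rangle$ would be positive on some closed ball in $C$, and all large dilates of this ball would lie in $A$, which has finite volume. Since $K$ is an intersection of closed halfspaces, it follows that $K+C\subseteq K$. In particular, $o\notin K$.

Let $x\in\inter C$ and $z\in K$. For large $t$ we have $tx-z\in C$ and hence $tx\in K$. The ray from $o$ through $x$ therefore has a first point $y\ne o$ in $K$, and its later points lie in $y+\inter C\subseteq\inter K$. Thus $(s,y)\mapsto sy$ maps $(0,1)\times\Sigma$ bijectively onto $A\cap\inter C$.

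Let $u$ be an outer unit normal vector of $K$ at $y\in\Sigma$. Then
$$\overline h(K,u)=-\langle y,u\rangle>0,$$
with $\overline h(K,\cdot)$ defined on $C^\circ$ by the same formula. The convex set $\{x\in C:\langle x,u\rangle>\langle y,u\rangle\}$ has interior points and is contained in $A$, so it is bounded. Hence $u$ is not orthogonal to any ray of $C$, which means that $u\in\Omega_C$.

The singular boundary points of a convex body with interior points form a set of $\Ha^{n-1}$-measure zero \cite[Thm.~2.2.5]{Sch14}. Intersecting $K$ with large balls, we see that the same is true for $K$. So the outer unit normal vector $\nu(y)$ is unique for $\Ha^{n-1}$-almost all $y\in\Sigma$. A point of $K\cap\bd C$ with a normal vector in $\Omega_C$ is singular, since it also lies in a supporting hyperplane of $C$. Consequently, $S_{n-1}(K,\cdot)$ is the image under $\nu$ of the measure $\Ha^{n-1}$ on $\Sigma$.

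Locally, $\Sigma$ is the graph of a Lipschitz function, and the map $(s,y)\mapsto sy$ has the Jacobian $s^{n-1}|\langle y,\nu(y)\rangle|$ almost everywhere. The change of variables formula for injective Lipschitz maps \cite[Sect.~3.3]{EG92} now gives
\begin{equation}\label{4.1}
\int_A f(x)\,\D x=\int_\Sigma\int_0^1 f(sy)\,s^{n-1}\,\overline h(K,\nu(y))\,\D s\,\Ha^{n-1}(\D y)
\end{equation}
for every Borel function $f:A\to[0,\infty]$. The choice $f=1$ yields
\begin{equation}\label{4.2}
V_n(A)=\frac1n\int_{\Omega_C}\overline h(K,u)\,S_{n-1}(K,\D u).
\end{equation}
Choosing a waiting time for $f$, we obtain the following inequality, which in \cite{Sch18} is derived from the polynomial expansion of the volume.

\begin{lemma}\label{L2}
If $A_0=C\setminus K_0$ and $A_1=C\setminus K_1$ are $C$-coconvex sets, then
\begin{equation}\label{4.3}
\frac1n\int_{\Omega_C}\overline h(K_1,u)\,S_{n-1}(K_0,\D u)\le V_n(A_0)^{\frac{n-1}{n}}V_n(A_1)^{\frac1n},
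\end{equation}
with equality precisely when $A_0$ and $A_1$ are dilates of each other.
\end{lemma}

\begin{proof}
Define $a>0$ by $V_n(A_1)=a^nV_n(A_0)$, so that the right side of (\ref{4.3}) is $aV_n(A_0)$. We write $\ell(x):=\ell(A_1,a,x)$ and use the preceding notation with $K=K_0$.

Let $0<s<1$, let $y\in\Sigma$ be a regular point, and let $u=\nu(y)$. If $\ell(sy)$ is finite, then $(a+\ell(sy))sy\in K_1$ by (\ref{2.3}). Taking the scalar product with $-u$, we get
$$ (a+\ell(sy))\,s\,\overline h(K_0,u)\ge\overline h(K_1,u).$$
This is trivially true if $\ell(sy)=\infty$. Therefore (\ref{4.1}), with $f=a+\ell$, and then (\ref{2.2}) give
\begin{align*}
\int_{\Omega_C}\overline h(K_1,u)\,S_{n-1}(K_0,\D u)
&\le(n-1)\int_{A_0}(a+\ell(x))\,\D x\\
&=(n-1)aV_n(A_0)+\frac{V_n(A_1)}{a^{n-1}}-(n-1)\int_{K_0}\ell(x)\,\D x\\
&=naV_n(A_0)-(n-1)\int_{K_0}\ell(x)\,\D x.
\end{align*}
This proves (\ref{4.3}).

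If equality holds, then $\ell=0$ almost everywhere on $K_0$. By (\ref{2.3}), this means that $ax\in K_1$ for almost all $x\in K_0$, so $aK_0\subseteq K_1$ by (\ref{2.1}). The complements of these two sets in $C$ have the same finite volume. Hence $V_n(K_1\setminus aK_0)=0$, and (\ref{2.1}) gives $K_1=aK_0$. Conversely, for dilates equality follows from (\ref{4.2}).
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec5}

The conclusion is now the classical one. Let $K_0,K_1$ be $C$-close sets with $S_{n-1}(K_0,\cdot)=S_{n-1}(K_1,\cdot)$, and put $A_i=C\setminus K_i$. By (\ref{4.2}), the left side of (\ref{4.3}) is equal to $V_n(A_1)$, and therefore $V_n(A_1)\le V_n(A_0)$. By symmetry, the two volumes agree, so that equality holds in (\ref{4.3}). By Lemma~\ref{L2}, $A_0$ and $A_1$ are dilates. Since they have the same volume, they coincide, and hence $K_0=K_1$.

\end{document}
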